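# Controlling Unknown Ground States via Single-Shot State Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuning an uncharacterized many-body system to a prescribed ground state is a basic task in quantum simulation. Learning agents can perform it from measurement data, but they need training, and it is unclear how their data requirements grow with the size of the system. Here we develop a control algorithm that needs no training and uses one measurement shot per step. For an $n$-site system with interaction strength $g$ and $m$ commuting control terms, we prove that it reaches infidelity $\epsilon$ with a target of gap $\Delta$ using $mg/(\Delta\epsilon)$ copies, up to a squared logarithm. The system size enters only through this logarithm. One fixed measurement setting suffices, and arbitrary phase transitions may separate the initial state from the target. A matching lower bound shows that this cost is optimal up to logarithms, even among strategies with collective measurements. We also give guarantees for noncommuting controls from random Pauli measurements.

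*Introduction.* Programmable quantum simulators are useful only if their couplings can be set accurately enough to produce the intended state. Reinforcement learning is a widely used tool for such control problems [1–3], and it can work with single-shot rewards [2,4]. Zhu *et al.* [5] addressed the case of an unknown initial state. Their representation-guided reinforcement learning (RGRL) algorithm encodes measurement statistics with a pretrained network and tunes the system until the encoding approaches that of the target. In simulations, it steers ground states of spin chains between different phases. More recently, learned encodings have been converted into preparation circuits, with bounds that relate the infidelity to the quality of the encoder [6]. To our knowledge, the number of copies that a feedback loop needs to reach a prescribed fidelity has not been determined.

The standard route to a guarantee is to bound the infidelity by the excess energy divided by the gap [6,7]. The concavity of the ground energy then provides a search direction, as in density-to-potential inversion [8,9] and in the location of transition points [10]. This route, however, resolves an extensive energy to precision $\Delta\epsilon$, and gives a cost of $\mathrm{poly}(n)/(\Delta\epsilon)^2$. A cost linear in $1/\epsilon$ is known for certifying frustration-free ground states [11], and for certifying arbitrary pure states with $O(n/\epsilon)$ copies and adaptive measurements [12]. These tests need a description of the target or of its Hamiltonian, and they do not say how to correct a state that fails. Online tomography achieves polylogarithmic cumulative infidelity [13], but uses adaptive projections onto arbitrary states.

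In this paper, we introduce a snapshot-guided bisection (SGB) algorithm and use it to determine, up to logarithmic factors, the copy complexity of ground-state control with commuting control terms. The algorithm represents a state by a single outcome of measuring these terms. Its analysis rests on a new inequality for pairs of local Hamiltonians, which shows that such an outcome is exponentially unlikely to point far in the wrong direction, however large the system is. No assumption is made on frustration, lattice geometry, or the gaps of the intermediate Hamiltonians. Full proofs are given in the Supplementary Information.

*The SGB algorithm.* Consider $n$ finite-dimensional sites. We call a Hamiltonian $(k,g)$-local if it is a sum of Hermitian terms, each acting on at most $k$ sites, such that the norms of the terms acting on any one site add up to at most $g$. The system has the Hamiltonian

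$$
H(x)=H_0+\sum_{j=1}^m x_jV_j ,\qquad x\in\mathcal X, \tag{1}
$$

where $\mathcal X\subset\mathbb R^m$ is a box and every $H(x)$ is $(k,g)$-local. The agent knows $n,k,g,\mathcal X$ and the control terms $V_j$. It does not know $H_0$, which includes the initial values of the couplings. At each step, it chooses $x$ and receives one fresh copy of a state $\rho(x)$ in the ground space of $H(x)$. As in Ref. [5], ground-state preparation is left to the device.

The target $\rho_\star$ is a ground state of $H(x_\star)$ for an unknown $x_\star\in\mathcal X$. Fix $0<\Delta\le g$, and let $Q$ project onto the eigenstates of $H(x_\star)$ that lie at least $\Delta$ above the ground energy. We measure the error by

$$
\mathcal I(x)=\mathrm{Tr}[Q\rho(x)] .
$$

If the target is nondegenerate with gap at least $\Delta$, this is the global infidelity $1-\mathrm{Tr}[\rho_\star\rho(x)]$. For a quasi-degenerate target, it is the weight outside the lowest multiplet.

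Suppose first that the $V_j$ commute with one another. They need not commute with $H_0$. This covers programmable Ising couplings, Rydberg detunings and on-site potentials. Measuring all the $V_j$ on one copy yields a vector $r\in\mathbb R^m$, which we call a snapshot. The target is represented by the vector $r_\star$ with entries $\mathrm{Tr}[\rho_\star V_j]$. Alternatively, $r_\star$ can be a fresh snapshot of the target at each step.

The agent keeps a probability density $\pi_t$ over the possible values of $x_\star$, starting from the uniform density on $\mathcal X$. At step $t=1,\dots,T$, it sets the controls to the mean $x_t$ of $\pi_t$, takes a snapshot $r_t$, and updates

$$
\pi_{t+1}(y)\propto\pi_t(y)\,
w\!\left(\frac{(x_t-y)\cdot(r_\star-r_t)}{\Lambda}\right),
\qquad
w(s)=\frac1{1-a+ae^{-s}} . \tag{2}
$$

Here $a=10^{-3}$, and $\Lambda$ is an energy scale specified below. The output is one of $x_1,\dots,x_T$, chosen uniformly at random. Every $\pi_t$ is log-concave, so its mean can be approximated in polynomial time, and no quantum state is ever simulated. The update is a smooth form of probabilistic bisection [14]. The idea of querying the mean of a reweighted log-concave density comes from online optimization and contextual search [15,16].

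*Control across phase transitions with one measurement setting.* Set

$$
\ell=2+\left\lceil\ln\frac{ngT}{\Delta}\right\rceil,\qquad \Lambda=210\,kg\ell . \tag{3}
$$

**Theorem 1.** *If the control terms commute, then with either representation of the target,*

$$
\mathbb E\sum_{t=1}^T\mathcal I(x_t)\le\frac{3m\ell\Lambda}{a\Delta}+6 .
$$

*In particular, the output has expected error at most $\epsilon$ after*

$$
T=O\!\left(\frac{mkg}{\Delta\epsilon}\,\ln^2\frac{nmg}{\Delta\epsilon}\right) \tag{4}
$$

*copies.*

To see where this scaling comes from, consider $Y=(x-x_\star)\cdot(r_\star-r)$. This quantity is positive when the snapshot points towards the target. The variational argument of Hohenberg and Kohn [8] gives $\mathbb EY\ge\Delta\,\mathcal I(x)$. From this fact, the standard analysis of stochastic gradient descent [17] gives $T=O[(RG/\Delta\epsilon)^2]$, where $R$ is the diameter of $\mathcal X$ and $G$ bounds $\|r_\star-r\|$. For controls acting on the whole system, $RG$ is of order $ng$.

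We prove the exponential bound

$$
\mathbb E\,e^{-Y/\Lambda}\le 1-\frac{\Delta}{3\Lambda}\,\mathcal I(x)+\frac{2\Delta}{\Lambda T}. \tag{5}
$$

Although $Y$ can have macroscopic fluctuations at a phase transition, Eq. (5) confines its negative values to the scale $\Lambda$, which is logarithmic in $n$. Bounds of this form are known to give fast rates in statistical learning [18]. For a fixed number of controls, Eq. (5) reduces the dependence on $n$ from quadratic to polylogarithmic, and the dependence on $1/(\Delta\epsilon)$ from quadratic to nearly linear.

Equation (5) also gives a rigorous version of the premise of Ref. [5] that similar data indicate similar states. Let $F_{\rm c}=\big(\sum_r\sqrt{p(r)p_\star(r)}\big)^2$ be the classical fidelity between the snapshot distributions of $\rho(x)$ and $\rho_\star$. When $r_\star$ is a snapshot, the Cauchy–Schwarz inequality gives $F_{\rm c}\le\mathbb Ee^{-Y/\Lambda}$. Hence, for every $T$,

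$$
\mathcal I(x)\le\frac{3\Lambda}{\Delta}\,(1-F_{\rm c})+\frac6T .
$$

The cost in Eq. (4) is optimal in $m$, $g/\Delta$ and $\epsilon$ simultaneously, up to the logarithms.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. For all $m\geq1$, $\Delta\le g/12$ and $T\ge(g/\Delta)^4$, there is a family of $(2,g)$-local instances on $2m$ qubits, with diagonal control terms and nondegenerate targets of gap at least $\Delta$, such that every agent using $T$ copies has*

$$
\mathbb E\,\mathcal I(x_{\rm out})\ge c\,\min\left\{1,\frac{mg}{\Delta T}\right\}
$$

*on some instance. The agent may know the family and the exact computational-basis distribution of the target. It may also choose its controls adaptively and measure its copies collectively.*

Thus no training procedure or learned representation based on the same target data can improve on Eq. (4) by more than logarithmic factors, in the worst case and for small $\epsilon$.

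*Controlling noncommuting couplings.* The SGB algorithm also applies when the $V_j$ cannot be measured together. Let the sites be qubits, and let the $V_j$ be real combinations of nonidentity Pauli strings of weight at most $k$. Suppose that at most $d$ of these strings act on any qubit, with $k$ and $d$ constant. The agent measures each qubit in a uniformly random Pauli basis and takes $r$ to be the single-shot classical-shadow estimate of the $V_j$ [19]. The target is represented by its mean values. For $D=\sum_Pc_PP$, we write $\|D\|_2^2=\sum_Pc_P^2$. The symbol $\tilde O$ hides powers of logarithms of all parameters, including $n$.

**Theorem 3.** *With a suitable energy scale in Eq. (2), the output has expected error at most $\epsilon$ after $\tilde O[mng^2/(\Delta\epsilon)^2]$ copies. Suppose in addition that, for a known $\kappa\in(0,1]$,*

$$
\tfrac12\mathrm{Tr}\big(\rho_\star[D,[H(x_\star),D]]\big)\ge\kappa g\|D\|_2^2 \tag{6}
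$$

*for all $D$ in the real span of the $V_j$. Then $\tilde O[mg/(\kappa\Delta\epsilon)]$ copies suffice.*

Condition (6) says that every combination of controls can excite the target. It is an eigenvalue bound for an $m\times m$ matrix of few-body expectation values, and it resembles the nondegeneracy conditions of Hamiltonian learning [20]. It concerns the target alone, so the initial state remains arbitrary.

*Application to spin chains.* Reference [5] controls the couplings of the open Ising chain $H=-\sum_iJ_i\sigma^z_i\sigma^z_{i+1}-\sum_i\sigma_i^x$ for six spins, using five measurement bases. Theorem 1 applies to every length, using only the computational basis. By the free-fermion solution [21], the gap is twice the smallest singular value of $I+B$, where $B$ has the $J_i$ on its superdiagonal and zeros elsewhere. The targets with $|J_i|=0.8$ studied in Ref. [5] therefore have gap at least $0.4$. All $n-1$ unknown couplings can then be corrected with $\tilde O(n/\epsilon)$ copies. For critical targets, with $|J_i|=1$, we have $B^n=0$ and $\|(I+B)^{-1}\|\le n$. The gap is at least $2/n$, and $\tilde O(n^2/\epsilon)$ copies suffice.

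For the bond-alternating XXZ chain of Ref. [5], let $V_1$ and $V_2$ be the sums of $\sigma^x\sigma^x+\sigma^y\sigma^y$ and of $\sigma^z\sigma^z$ over odd bonds. Let $V_3$ be the sum of $\sigma^z\sigma^z$ over even bonds. States with equal anisotropy are connected by $V_1$ and $V_2$, which are diagonal in the Bell basis of the odd bonds. States with equal bond alternation are connected by $V_2$ and $V_3$, which are diagonal in the computational basis. In both cases, Theorem 1 crosses the intervening transitions and reaches a target of constant gap with $O[\epsilon^{-1}\ln^2(n/\epsilon)]$ copies.

For arbitrary initial and target points, Theorem 3 applies when the three couplings are tuned independently, which is one more control than in Ref. [5]. Its first bound also covers targets on a phase boundary, where RGRL misses the exact target point. In that case $\Delta$ is the finite-size gap. We have not proved that Eq. (6) holds for this chain with $\kappa$ independent of $n$.

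*Conclusions.* We have shown that an unknown ground state can be steered to a gapped target with $\tilde O(mg/\Delta\epsilon)$ shots of one fixed measurement when the control terms commute, and that this is optimal up to logarithms. For noncommuting controls, we obtained a polynomial bound in general, and the same scaling under a condition on the target. The results assume exact ground states and bounded controls that enter linearly, so they do not cover the continuous-variable examples of Ref. [5]. The constants are large and have not been optimized, and we make no claim about performance relative to trained agents on small systems.

---

# Supplementary Information

## I. The difference of two local Hamiltonians

In this section, $K\ge0$ and $L\ge0$ are Hamiltonians on $n$ sites that are $(k,g)$-local up to additive constants. Fix $\zeta>0$ and an integer $\ell\ge\max\{2,\ln(ng/\zeta)\}$. Define

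$$
\Lambda=210kg\ell,\qquad Z=K-L,\qquad N=K+L+\zeta,\qquad C_p=\mathrm{ad}_Z^p(L),
$$

where $\mathrm{ad}_Z(C)=[Z,C]$.

Nested commutators of local Hamiltonians generally have extensive norms. Mizuta and Kuwahara [23] bounded their low-energy expectation values when the individual local terms are positive. The following bound needs positivity only of $K$ and $L$ as a whole, and therefore applies to frustrated systems.

**Lemma 1.** *For every $p\ge0$ and every vector $\phi$,*

$$
|\langle\phi|C_p|\phi\rangle|\le p!\,\Lambda^p\,\langle\phi|N|\phi\rangle .
$$

*Proof.* For $M>0$, put $\|C\|_M=\|M^{-1/2}CM^{-1/2}\|$. Write $Z=N_+-N_-$ with $N_\pm=N\pm Z/2$. Then $N_\pm\ge\zeta$ and $N/2\le N_\pm\le3N/2$, so

$$
\|C\|_{N_\pm}\le2\|C\|_N,\qquad \|C\|_N\le\tfrac32\|C\|_{N_\pm}. \tag{S1}
$$

The operators $Z$ and $N_\pm$ are $(k,2g)$-local up to constants. We first use the usual counting argument for nested commutators [22]. After $i-1$ commutators with such operators, each term descending from $L$ acts on at most $ik$ sites. The next commutator thus multiplies the sum of the term norms by at most $4ikg$. This sum is initially at most $ng\le e^\ell\zeta$. Hence any $j$-fold commutator $C$ of this kind, with $j\geq1$, satisfies

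$$
\|C\|_M\le e^\ell(4kg)^j\,j!\qquad\text{for } M\in\{N,N_+,N_-\}. \tag{S2}
$$

Next we use the Landau–Kolmogorov inequality [24]. It states that a real function on $\mathbb R$ with bounded derivatives up to order $\ell$ obeys

$$
\|f'\|_\infty\le\frac\pi2\,\|f\|_\infty^{1-1/\ell}\,\|f^{(\ell)}\|_\infty^{1/\ell}.
$$

Apply it to $f(t)=\mathrm{Re}\langle\phi|e^{itM}M^{-1/2}CM^{-1/2}e^{-itM}|\phi'\rangle$, with unit vectors $\phi,\phi'$. We have $\|f^{(j)}\|_\infty\le\|\mathrm{ad}_M^jC\|_M$. Maximizing $|f'(0)|$ over the two vectors gives

$$
\|[M,C]\|_M\le\frac\pi2\,\|C\|_M^{1-1/\ell}\,\|\mathrm{ad}_M^\ell C\|_M^{1/\ell}. \tag{S3}
$$

We now show by induction that $\|C_p\|_N\le\Lambda^p$ for $p\le\ell$. The case $p=0$ follows from $0\le L\le N$. Let $p<\ell$ and $\omega=8kg\ell\le\Lambda$. Since $(p+\ell)!\le(2\ell)^{p+\ell}$, Eq. (S2) gives $\|\mathrm{ad}_{N_\pm}^\ell C_p\|_{N_\pm}\le e^\ell\omega^{p+\ell}$. By Eqs. (S1) and (S3),

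$$
\|[N_\pm,C_p]\|_{N_\pm}\le\frac\pi2\,(2\Lambda^p)^{1-1/\ell}\,e\,\omega^{1+p/\ell}\le\pi e\,\omega\Lambda^p .
$$

Since $C_{p+1}=[N_+,C_p]-[N_-,C_p]$, we obtain $\|C_{p+1}\|_N\le3\pi e\,\omega\Lambda^p\le\Lambda^{p+1}$, using $24\pi e<210$.

For $p>\ell$, Eq. (S2) directly gives $\|C_p\|_N\le(4ekg)^pp!\le p!\Lambda^p$. ∎

**Lemma 2.** *Suppose that $K\ge\Delta Q$, where $Q$ is a projector, possibly zero, and $0<\Delta\le g$. Then every state $\rho$ supported in the kernel of $L$ satisfies*

$$
\mathrm{Tr}\big[\rho\,e^{-Z/\Lambda}\big]\le e^{\zeta/(2\Lambda)}\left(1-\frac{\Delta}{3\Lambda}\mathrm{Tr}[\rho Q]\right).
$$

*Proof.* By linearity, it suffices to treat a unit vector $\psi$ with $L\psi=0$. For $0\le s\le\tau:=1/(2\Lambda)$, define

$$
\phi_s=e^{-s(Z+\zeta/2)}\psi,\qquad u(s)=\|\phi_s\|^2,\qquad \langle C\rangle_s=\langle\phi_s|C|\phi_s\rangle .
$$

Since $e^{-sZ}Le^{sZ}\phi_s=0$, we have $\sum_{p\geq0}(-s)^p\langle C_p\rangle_s/p!=0$. The operator $C_p$ is anti-Hermitian for odd $p$. Taking the real part and applying Lemma 1,

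$$
\langle L\rangle_s\le\sum_{j\ge1}(s\Lambda)^{2j}\langle N\rangle_s\le\tfrac13\langle N\rangle_s .
$$

Equivalently, $2\langle L\rangle_s\le\langle K\rangle_s+\zeta u(s)$. Therefore

$$
u'(s)=-2\langle K\rangle_s+2\langle L\rangle_s-\zeta u(s)\le-\langle K\rangle_s\le-\Delta\|Q\phi_s\|^2 . \tag{S4}
$$

Thus $u$ is nonincreasing, and $h:=1-u(\tau)\ge0$. Integrating Eq. (S4) shows that some $s\in[0,\tau]$ has $\|Q\phi_s\|^2\le2\Lambda h/\Delta$. For the same $s$,

$$
\|\phi_s-\psi\|^2=1-2u(s/2)+u(s)\le1-u(s/2)\le h .
$$

The triangle inequality and $\Lambda/\Delta\ge210$ now give

$$
\|Q\psi\|^2\le h\left(1+\sqrt{2\Lambda/\Delta}\right)^2\le\frac{3\Lambda h}{\Delta}.
$$

The claim follows from $\langle\psi|e^{-Z/\Lambda}|\psi\rangle=e^{\zeta/(2\Lambda)}(1-h)$. ∎

## II. Analysis of the bisection algorithm

We allow the agent to use approximate means. It suffices that $x_t\in\mathcal X$ and that, for all $v\in\mathbb R^m$,

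$$
|v\cdot x_t-\mathbb E_{\pi_t}(v\cdot y)|\le\xi\sqrt{\mathrm{Var}_{\pi_t}(v\cdot y)},\qquad \xi=\frac1{100T}. \tag{S5}
$$

The function $\ln w$ is concave and $1$-Lipschitz. Hence each $\pi_t$ is log-concave, and so are its one-dimensional marginals. A real log-concave random variable $s$ with standard deviation $\sigma>0$ has the following properties [25, Sec. 5]:

1. $\Pr(s\le\mathbb Es)\ge1/e$.
2. Its density is at most $1/\sigma$.
3. $\Pr\big(|s|>z\sqrt{\mathbb Es^2}\big)\le e^{1-z}$ for all $z\geq0$.

**Lemma 3.** *If $s$ is log-concave and $|\mathbb Es|\le\xi\sigma$ with $\xi\le10^{-2}$, then $\mathbb E\,w(s)\le1+20a\xi$.*

*Proof.* Put $f=(w-1)/a$. This function is increasing and bounded above by $1/(1-a)$. It satisfies $f(0)=0$, $f'(0)=1$ and

$$
f''(s)=-e^{-s}w(s)^3(1-a-ae^{-s}).
$$

Suppose first that $\sigma>20$. Properties 1 and 2 give $\Pr(s\le-2)\ge1/e-\xi-2/\sigma>1/4$. Since $f(-2)<-6$, we obtain $\mathbb Ef\le-6/4+1/(1-a)<0$.

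For $\sigma\le20$, we use the pointwise bound

$$
f(s)\le s-\tfrac13\min\{s^2,1\}+s^4/499^3 . \tag{S6}
$$

To verify it on $[-1,1]$, note that $f''(s)\le-0.99e^{-s}$ there. This gives $f(s)\le s-0.99(e^{-s}-1+s)\le s-s^2/3$. On the rest of $[-\ln999,\infty)$, concavity of $f$ then gives $f(s)\le s-1/3$. For $s\le-\ln999$, we have $f(s)<-499.4$, whereas the right side of Eq. (S6) is at least $-499-1/3$.

Property 2 gives $\Pr(|s|\ge\sigma/4)\ge1/2$. Property 3 gives $\mathbb Es^4\le24e(\mathbb Es^2)^2\le66\sigma^4$. Averaging Eq. (S6), we find

$$
\mathbb Ef\le20\xi-\tfrac16\min\{\sigma^2/16,1\}+66\sigma^4/499^3\le20\xi ,
$$

as required. ∎

**Lemma 4.** *Run the update (2) with any $\Lambda>0$. Suppose that $|(y-y')\cdot(r_\star-r)|\le n\Lambda$ for all $y,y'\in\mathcal X$ and all outcomes. Suppose also that, for every control $x$, the variable $Y=(x-x_\star)\cdot(r_\star-r)$ obeys $\mathbb Ee^{-Y/\Lambda}\le1-h(x)$, where $h$ may take either sign. Then*

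$$
\mathbb E\sum_{t=1}^Th(x_t)\le\frac{m\ln(nT)+2}{a}.
$$

*Proof.* We use the volume argument for exponential weights [15]. Let $s_t(y)$ be the argument of $w$ in Eq. (2). By Eq. (S5) and Lemma 3, each normalization constant $\int\pi_t(y)w(s_t(y))\,dy$ is at most $1+1/T$. This is also true when $r_t=r_\star$, since the constant then equals one. Multiplying the constants gives

$$
\int\pi_1(y)\prod_{t=1}^Tw(s_t(y))\,dy\le e .
$$

The set $x_\star+(\mathcal X-x_\star)/(nT)$ lies in $\mathcal X$ and has probability $(nT)^{-m}$ under $\pi_1$. On this set, $|s_t(y)-s_t(x_\star)|\le1/T$. Since $\ln w$ is $1$-Lipschitz,

$$
\sum_{t=1}^T\ln w(s_t(x_\star))\le m\ln(nT)+2 . \tag{S7}
$$

Conditionally on the past, Jensen's inequality gives

$$
\mathbb E\ln w(s_t(x_\star))\ge-\ln\big(1-a+a\,\mathbb Ee^{-Y/\Lambda}\big)\ge-\ln\big(1-ah(x_t)\big)\ge ah(x_t).
$$

Taking the expectation of Eq. (S7) completes the proof. ∎

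It remains to compute $x_t$. By Markov's inequality in the norm defined by the inverse covariance, the average of $S$ independent samples from $\pi_t$ violates Eq. (S5) with probability at most $m/(S\xi^2)$. Up to normalization, $\pi_t$ is an explicit log-concave function on a box, and its logarithm varies by at most $nT$. It can therefore be sampled to inverse-polynomial accuracy in total variation in polynomial time [25]. Thus Eq. (S5) can be met with failure probability $T^{-2}$ per step, in time polynomial in $n$, $m$ and $T$. These failures add at most one to the expected cumulative error.

## III. Control with commuting terms

*Proof of Theorem 1.* Let $E(x)$ be the ground energy of $H(x)$, and set

$$
K=H(x_\star)-E(x_\star),\qquad L=H(x)-E(x),\qquad D=H(x)-H(x_\star),\qquad \zeta=\Delta/T .
$$

The results of Sec. I apply with the parameters in Eq. (3). The operator $Z=K-L$ equals $-D$ plus a constant, and

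$$
\mathrm{Tr}[\rho_\star D]-D=Z+b,\qquad b:=\mathrm{Tr}[\rho_\star L]\ge0 . \tag{S8}
$$

Since the $V_j$ commute, $(x-x_\star)\cdot r$ is the outcome of a projective measurement of $D$. If $r_\star$ is the vector of means, then $Y$ is the outcome of measuring $Z+b$ on $\rho(x)$. Hence $\mathbb Ee^{-Y/\Lambda}\le\mathrm{Tr}[\rho(x)e^{-Z/\Lambda}]$.

If $r_\star$ is an independent snapshot, then

$$
\mathbb Ee^{-Y/\Lambda}=\mathrm{Tr}\big[\rho(x)e^{-Z/\Lambda}\big]\;\mathrm{Tr}\big[\rho_\star e^{Z/\Lambda}\big].
$$

The second factor is at most $e^{\zeta/(2\Lambda)}$, by Lemma 2 with $K$ and $L$ exchanged and the zero projector.

In both cases, Lemma 2 yields

$$
\mathbb Ee^{-Y/\Lambda}\le e^{\zeta/\Lambda}\left(1-\frac{\Delta}{3\Lambda}\mathcal I(x)\right)\le1-\frac{\Delta}{3\Lambda}\mathcal I(x)+\frac{2\zeta}{\Lambda},
$$

which is Eq. (5). Moreover,

$$
|(y-y')\cdot(r_\star-r)|\le2\|H(y)-H(y')\|\le4ng\le n\Lambda .
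$$

We can therefore apply Lemma 4 with $h(x)=\Delta\mathcal I(x)/(3\Lambda)-2\zeta/\Lambda$. Since $m\ln(nT)+2\le m\ell$, the cumulative bound follows. Dividing it by $T$ bounds the expected error of the output, which gives Eq. (4). ∎

## IV. Lower bound on the number of copies

*Proof of Theorem 2.* We construct a two-qubit block whose ground state responds strongly to the control but reveals little about its correct value. We then combine $m$ blocks by Assouad's method [26].

Define the orthonormal basis

$$
e_0=|{+}{+}\rangle,\qquad e_1=\sigma_1^ze_0,\qquad e_2=i\sigma_2^ze_0,\qquad e_3=\sigma_1^z\sigma_2^ze_0 .
$$

Put $J=g/4$ and $\beta=\sqrt{12\Delta/g}\le1$. Let $H_{\rm b}$ annihilate $e_0$, have eigenvalue $J$ on $e_3$, and act on $(e_1,e_2)$ as

$$
J\begin{pmatrix}1&-\beta\\-\beta&2\beta^2\end{pmatrix}.
$$

This matrix has determinant $J^2\beta^2=3J\Delta$ and trace at most $3J$. The nonzero eigenvalues of $H_{\rm b}$ therefore lie in $[\Delta,3J]$. The inverse of the matrix maps $e_1$ to $(2e_1+e_2/\beta)/J$. For $|s|\le\Delta/4$, nondegenerate perturbation theory gives the ground state of $H_{\rm b}+s\sigma_1^z$ as

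$$
\psi(s)=e_0-\frac{2s}{J}e_1-\frac{s}{J\beta}e_2+O(s^2/\Delta^2). \tag{S9}
$$

All implied constants in this section are absolute.

Let $\theta=c_0g/\sqrt T$, where $c_0$ is a small absolute constant. The assumption on $T$ gives $\theta^2/\Delta^2\le c_0\theta/g$. For a hidden value $y=\pm\theta$ and a control $x\in[-\theta,\theta]$, define

$$
H_y(x)=U_yH_{\rm b}U_y^\dagger+(x-y)\sigma_1^z,\qquad U_y=e^{-iy\sigma_2^z/(J\beta)} .
$$

This Hamiltonian has norm at most $g$. The target is $U_ye_0$, which is reached at $x_\star=y$ and has gap at least $\Delta$. Its computational-basis distribution is uniform for both values of $y$.

Since $U_y$ commutes with $\sigma_1^z$ and $J\beta\ge3\Delta$, the ground state of $H_y(x)$ is

$$
U_y\psi(x-y)=e_0-\frac{2(x-y)}{J}e_1-\frac{x}{J\beta}e_2+O(\theta^2/\Delta^2).
$$

The large term along $e_2$ does not depend on $y$. For every $x$, the two possible states are thus at distance $O(\theta/g)$, and their overlap has modulus $1-O(c_0^2/T)$.

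On the other hand, if $xy\le0$, then $\theta\le|x-y|\le2\theta$. For small $c_0$, Eq. (S9) gives $|\langle e_2|\psi(x-y)\rangle|\ge\theta/(2J\beta)$. The infidelity of the block with its target is then at least

$$
p=\frac{\theta^2}{4J^2\beta^2}=\frac{c_0^2\,g}{3\Delta T}.
$$

Now take $m$ uncoupled blocks with independent, uniformly random signs. Compare two instances that differ in one sign, and track the root fidelity between the corresponding states of the agent's memory, including its classical record. Operations by the agent cannot decrease this fidelity. Receiving a copy, conditionally on the recorded control, multiplies it by at least $1-O(c_0^2/T)$.

For small $c_0$, the root fidelity after $T$ copies is at least $\sqrt3/2$, so the trace distance is at most $1/2$. Each sign is therefore guessed wrongly with probability at least $1/4$. If $M$ is the number of blocks whose output satisfies $x_jy_j\le0$, then $\mathbb EM\ge m/4$. Fidelities multiply across blocks, and $1-(1-p)^M$ is concave in $M$. Hence

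$$
\mathbb E\,\mathcal I\ge\mathbb E\big[1-(1-p)^M\big]\ge\frac{\mathbb EM}{m}\big[1-(1-p)^m\big]\ge\frac18\min\{1,mp\}.
$$

At least one instance has an error as large as this average. ∎

## V. Control with noncommuting terms

*Proof of Theorem 3.* We keep $K,L,Z,D,b$ and $\zeta$ from Sec. III. The idea is to realize the randomized measurement as a projective measurement on a larger system, and to apply Lemma 2 there.

Write $D=\sum_Pc_PP$. Since $D$ is $(k,2g)$-local, $|c_P|\le2g$. Attach to each qubit a qutrit with basis states $|\mathrm x\rangle,|\mathrm y\rangle,|\mathrm z\rangle$, prepared in their uniform superposition $|\chi\rangle$. For a string $P=\prod_i\sigma_i^{\alpha_i}$, define

$$
\hat P=\prod_{i\in\mathrm{supp}P}3\,\sigma_i^{\alpha_i}\otimes|\alpha_i\rangle\langle\alpha_i|_i .
$$

These operators commute. Their joint outcomes in the state $\rho(x)\otimes|\chi\rangle\langle\chi|^{\otimes n}$ are distributed as the classical-shadow estimates of the strings. Put $W_P=c_P(\hat P-P)$ and $W=\sum_PW_P$. By Eq. (S8), $Y$ is the outcome of measuring $Z+b-W$.

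Let $\Pi_P$ project the qutrits in the support of $P$ onto $|\chi\rangle$. Then $\Pi_PW_P\Pi_P=0$ and $\|W_P\|\le3^k|c_P|$. For every unit vector $\phi$ and every $\gamma>0$, it follows that

$$
|\langle\phi|W_P|\phi\rangle|\le2\|W_P\|\,\|(1-\Pi_P)\phi\|\le\frac\gamma d\|(1-\Pi_P)\phi\|^2+\frac{9^kd\,c_P^2}{\gamma}.
$$

Summing over $P$ gives $W\le A+\eta$, where

$$
A=\gamma\sum_i\big(1-|\chi\rangle\langle\chi|_i\big),\qquad \eta=\frac{9^kd\,\|D\|_2^2}{\gamma}.
$$

Define $L'=L+A$ and $K'=K+A+\eta-W$. The enlarged state lies in the kernel of $L'\ge0$, and $K'\ge K\ge\Delta Q$. Treat each qubit and its qutrit as one site. Then both operators are $(k,g')$-local up to constants, with $g'=g+\gamma+2\cdot3^kdg$.

We run the algorithm with the scale $\Lambda'=210kg'\ell'$, where $\ell'=2+\lceil\ln(ng'T/\Delta)\rceil$. Since $Z+b-W=K'-L'+b-\eta$, Lemma 2 gives

$$
\mathbb Ee^{-Y/\Lambda'}\le e^{(\zeta/2+\eta-b)/\Lambda'}\left(1-\frac{\Delta}{3\Lambda'}\mathcal I(x)\right).
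$$

The boundedness condition of Lemma 4 holds because $|(y-y')\cdot(r_\star-r)|\le2ng+2\cdot3^kdng\le n\Lambda'$. Suppose that $\eta\le b+\nu$ for all $x$, with $0\le\nu\le\Delta$. Then Lemma 4 applies with $h(x)=\Delta\mathcal I(x)/(3\Lambda')-(\zeta+2\nu)/\Lambda'$, and yields

$$
\frac1T\,\mathbb E\sum_{t=1}^T\mathcal I(x_t)\le\frac{3m\ell'\Lambda'}{a\Delta T}+\frac3T+\frac{6\nu}{\Delta}. \tag{S10}
$$

For the first claim, note that there are at most $dn$ strings, so $\|D\|_2^2\le4dng^2$. The choice $\gamma=48\cdot9^kd^2ng^2/(\Delta\epsilon)$ allows $\nu=\Delta\epsilon/12$. The right side of Eq. (S10) is then at most $\epsilon$ for $T=\tilde O[mng^2/(\Delta\epsilon)^2]$.

For the second claim, apply Lemma 1 with $p=2$ to the original pair $K,L$. Here $C_2=-[D,[H(x_\star),D]]$ and $\mathrm{Tr}[\rho_\star N]=b+\zeta$. Condition (6) therefore implies

$$
\kappa g\|D\|_2^2\le\Lambda^2(b+\zeta)\qquad\text{for every }x\in\mathcal X .
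$$

The choice $\gamma=9^kd\Lambda^2/(\kappa g)=O(g\ell^2/\kappa)$ allows $\nu=\zeta$. The right side of Eq. (S10) is then at most $\epsilon$ for $T=\tilde O[mg/(\kappa\Delta\epsilon)]$. ∎
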